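# METASTABILITY AND SMALL EIGENVALUES WITHOUT REVERSIBILITY OR GENERICITY

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $\mathcal M$ be a set of states of a finite Markov chain. Let $\rho$ be the ratio of the longest mean time to reach $\mathcal M$, forwards or backwards in time, to the shortest mean transition time within $\mathcal M$. We show that if $\rho$ is below an absolute constant, an explicit chain on $\mathcal M$ gives the *low-lying part of the generator* up to a multiplicative error $O(\rho)$. The same chain gives the laws of the occupied metastable state and of the transition times up to $O(\rho)$, *uniformly for all times*. Neither reversibility nor genericity is assumed. The constants depend neither on the size of the state space nor on the number of metastable states, and the order $\rho$ is optimal.

## 1. Introduction.

A metastable Markov chain spends long periods near one of several stable states and moves between them only rarely. One expects these moves to form a Markov chain of their own, which accounts for the small eigenvalues of the original one [GS]. In applications the number of metastable states is often large, many of them have comparable lifetimes, and detailed balance may fail.

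Bovier, Eckhoff, Gayrard and Klein [BEGK1] announced a sharp form of this picture. Each small eigenvalue is asymptotic to the inverse of a mean exit time, the exit time is asymptotically exponential, and the eigenfunction is close to a hitting probability. The proofs in [BEGK2] require reversibility, a genericity condition separating all metastable time scales, and a smallness condition involving the size of the state space. Degenerate families of unbounded size are explicitly left aside there.

These restrictions have since been relaxed separately. Eckhoff's preprint [E], which we have not been able to consult, concerns irreversible chains. Sharp eigenvalue asymptotics for non-reversible small-noise processes with a fixed number of wells are in [BB, LM]. Schlichting and Slowik [SS] removed the size of the state space from the estimates on mean exit times and on the spectral gap of reversible chains. Convergence to a reduced chain on a given time scale is known without reversibility or genericity [BL, BLR, LLM, LMS], recently also for countably many wells [KL]. These last results are limit theorems.

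The closest quantitative results are due to Berglund [Be] and to Fornace and Lindsey [FL]. Berglund approximates the trace of a small-noise chain with a fixed number of wells by a finite chain, uniformly in time. Fornace and Lindsey bound the error of the reduced chain used below, for reversible chains. Their a priori bound is in the nuclear norm and contains the number of retained states as a factor.

In this paper we remove the three restrictions simultaneously and obtain errors of optimal order with absolute constants. To our knowledge, no earlier estimate for the reduced chain is uniform at once in time, in the number of metastable states and over non-reversible chains. Like [BEGK1], we work with stable *points*. Wells in which no single point is reached quickly, which [SS, LMS] allow, are not covered.

## 2. Stable sets and the reduced chain.

Let $X_t$, $t\in\mathbb N$, be an irreducible Markov chain on a finite set $\Gamma$, with transition matrix $P$ and invariant distribution $\mathbb Q$. Put $L=1-P$. A star refers to the reversed chain, $P^*(z,w)=\mathbb Q(w)P(w,z)/\mathbb Q(z)$. For $I\subset\Gamma$ let
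$$\tau_I=\min\{t\ge1:X_t\in I\},\qquad \sigma_I=\min\{t\ge0:X_t\in I\}.$$
We fix a set $\mathcal M\subset\Gamma$ of $m\ge2$ points and write $\tau=\tau_{\mathcal M}$. Unless otherwise stated, $C$ and the constants in $O(\cdot)$ are *absolute*.

**Definition 2.1:** *Set*
$$\theta=\max_{z\in\Gamma}\max(\mathbb E_z\tau,\mathbb E^*_z\tau),\qquad r_x=\frac1{\mathbb E_x\tau_{\mathcal M\setminus x}},\qquad r=\max_{x\in\mathcal M}r_x.$$
*We say that $\mathcal M$ is $\rho$-stable, where $\rho=\theta r$. For $x\in\mathcal M$ let $h_x(z)=\mathbb P_z[X_{\sigma_{\mathcal M}}=x]$. The core of $x$ is $S_x=\{h_x>1/2\}$.*

Apart from the reversed chain, this is the intuitive definition of metastability discussed in [BEGK1] and [BdH, Chapter 8]. The cores are disjoint.

**Definition 2.2:** *The reduced chain on $\mathcal M$ has transition matrix*
$$\hat P(x,y)=\frac{\mathbb P_x[X_\tau=y]}{\mathbb E_x\tau}\quad(y\ne x),\qquad \hat P(x,x)=1-r_x.$$
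*We put $\hat L=1-\hat P$ and $\mu(x)=\mathbb Q(x)\mathbb E_x\tau$.*

By renewal at $x$,
$$r_x=\mathbb P_x[X_\tau\neq x]/\mathbb E_x\tau,\tag{2.1}$$
so $\hat P$ is stochastic. The restriction of $\mathbb Q$ is invariant for the chain watched on $\mathcal M$. Together with Kac's formula, this shows that $\mu$ is the invariant distribution of $\hat P$. This reduced chain is the one used in milestoning [VVCE, SNLSV] and in [FL].

Hats will always refer to the reduced chain. We write $\|\cdot\|_p$ for norms and operator norms on $\ell^p(\mathbb Q)$ and $\ell^p(\mu)$, and $\|\cdot\|=\|\cdot\|_\infty$. The singular values of $L$ on $\ell^2(\mathbb Q)$ are $s_0\le s_1\le\cdots$. Eigenvalues are counted with algebraic multiplicity.

**Theorem 2.3:** *There is an absolute constant $\rho_0>0$ such that the following holds whenever $\rho\le\rho_0$.*

*(i) For $\emptyset\ne I\subset\mathcal M$ and $x\in\mathcal M\setminus I$,*
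$$\mathbb E_x\tau_I=\hat{\mathbb E}_x\tau_I,\qquad \mu(x)=\mathbb Q(S_x)(1+O(\rho)).\tag{2.2}$$

*(ii) $L$ has exactly $m$ eigenvalues $\lambda_0=0,\lambda_1,\dots,\lambda_{m-1}$ of modulus at most $4r$. All others have modulus at least $1/(4\theta)$. The $\lambda_j$ are the eigenvalues of $W^{-1}\hat L$, for a matrix $W$ with*
$$\|W-1\|_p\le22\rho,\qquad 1\le p\le\infty.\tag{2.3}$$
*Moreover, for $1\le j<m$, and with $e_j$ the elementary symmetric functions,*
$$s_j=\hat s_j(1+O(\rho)),\qquad e_j(\lambda)=e_j(\hat\lambda)(1+O(\rho))^j.\tag{2.4}$$
*For a suitable numbering,*
$$\frac{\lambda_j}{\hat\lambda_j}=\begin{cases}1+O(\rho)&\text{if the chain is reversible,}\\[2pt] 1+O(m\rho^{1/(m-1)})&\text{for any chain with } m\rho^{1/(m-1)}\le\rho_0.\end{cases}\tag{2.5}$$

*(iii) For all $x\in\mathcal M$ and $J\subset\mathcal M$,*
$$\sup_{t\ge0}\Big|\mathbb P_x\Big[X_t\in\bigcup_{y\in J}S_y\Big]-\hat P^t(x,J)\Big|\le C\rho.\tag{2.6}$$
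*For $J\subset I\subset\mathcal M\setminus x$,*
$$\sup_{t\ge0}\big|\mathbb P_x[\tau_I\le t,X_{\tau_I}\in J]-\hat{\mathbb P}_x[\tau_I\le t,X_{\tau_I}\in J]\big|\le C\rho.\tag{2.7}$$

*(iv) The spectral subspace of $\lambda_0,\dots,\lambda_{m-1}$ has a basis $(\phi_x)_{x\in\mathcal M}$ in which $L$ has the matrix $W^{-1}\hat L$, and*
$$\max_{z\in\Gamma}\sum_{x\in\mathcal M}|\phi_x(z)-h_x(z)|\le6\rho.\tag{2.8}$$

**Remark:** The first identity in (2.2) is known [VVCE]. The main difficulty lies in (iii). A step-by-step comparison loses $O(\rho)$ at every transition, whereas (2.6) and (2.7) hold after arbitrarily many transitions, however slowly the reduced chain mixes.

The relation between a single eigenvalue and a single exit time, called an uncertainty principle in [BEGK1], now requires only that one time scale be isolated.

**Corollary 2.4:** *Let $x\in\mathcal M$ and $I=\mathcal M\setminus x$. Suppose that, for some $\epsilon$ below an absolute constant,*
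$$\theta\le\epsilon\,\mathbb E_x\tau_I,\qquad \mathbb E_x\tau_I\le\epsilon\,\mathbb E_y\tau_{\mathcal M\setminus y}\quad\text{for all }y\in I.\tag{2.9}$$
*Then the eigenvalue $\lambda$ of $L$ with the $m$-th smallest modulus is real and simple. It has an eigenfunction $\psi$ with $\|\psi-h_x\|\le C\epsilon$, and*
$$\lambda=\frac{1+O(\epsilon)}{\mathbb E_x\tau_I},\qquad \mathbb E_x\tau_I=\frac{\mathbb Q(S_x)(1+O(\epsilon))}{\mathbb Q(x)\mathbb P_x[\tau_I<\tau_x]}.$$
*Uniformly in $t\ge0$,*
$$\mathbb P_x[\tau_I>t\,\mathbb E_x\tau_I]=e^{-t(1+O(\epsilon))}(1+O(\epsilon)).\tag{2.10}$$

*Furthermore, put $\mathcal M_m=\mathcal M$ and $\mathcal M_{k-1}=\mathcal M_k\setminus x_k$, where $x_k$ minimises $\mathbb E_y\tau_{\mathcal M_k\setminus y}$ over $y\in\mathcal M_k$. If every pair $(\mathcal M_k,x_k)$, $k\geq2$, satisfies the second condition in (2.9), then the conclusions hold for every such pair, uniformly in $k$ and $m$.*

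We add three comments.

*The size of $\rho$.* Define
$$b=\min_z\mathbb P_z[\tau\le\tau_z],\qquad \operatorname{cap}(B,\mathcal M)=\sum_{y\in\mathcal M}\mathbb Q(y)\mathbb P_y[\tau_B<\tau],$$
and let $\kappa$ be the maximum of $\mathbb Q(B)/\operatorname{cap}(B,\mathcal M)$ over non-empty $B\subset\Gamma\setminus\mathcal M$. We show in Section 3 that
$$\theta\le\frac{|\Gamma|}b,\qquad \theta\le1+\kappa\Big(1+\ln\frac1{\min_z\mathbb Q(z)}\Big).\tag{2.11}$$
In [BEGK1] it is assumed that $\mathbb P_x[\tau_y<\tau_x]\le\varepsilon b$ for $x\ne y$ in $\mathcal M$. The first bound then gives
$$\rho\le m|\Gamma|\varepsilon\max_x\mathbb Q(x)/\mu(x)\le m|\Gamma|\varepsilon.$$
The middle expression is the one required to be small in [BEGK2], with $\mu(x)$ as the mass of the valley of $x$. The second bound uses the constant $\kappa$ of [SS], at the price of a logarithm. For a spin system with bounded interactions at fixed temperature, this logarithm is of the order of the number of spins, while $|\Gamma|$ is exponential in it.

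*Generic chains.* For bounded $m$, the hypotheses of [BEGK1], with genericity as defined in [BEGK2], imply those of Corollary 2.4 at all levels, with $\epsilon\to0$. To see this, put $T_{y,I}=1/\mathbb P_y[\tau_I<\tau_y]$. By (2.1) and the choice of $x_k$,
$$\mathbb E_y\tau_{\mathcal M_k\setminus y}=T_{y,\mathcal M_k\setminus y}\,\mathbb E_y\tau_{\mathcal M_k},\qquad \mathbb E_y\tau_{\mathcal M_{k-1}}\le2\,\mathbb E_y\tau_{\mathcal M_k}\quad(y\in\mathcal M_{k-1}).$$
The local valley $A(y)$ of [BEGK1] lies between $S_y$ and $\{h_y\ge1/m\}$. Hence, by (2.2) and (3.5) below, $\mathbb E_y\tau_{\mathcal M_k}$ is comparable to $\mathbb Q(A(y))/\mathbb Q(y)$.

For $k\geq3$, the assumed separation of the $T_{y,I}$ now gives (2.9), because $T_{x,I\cup y}/T_{y,I\cup x}=T_{x,I}/T_{y,I}$. This identity holds since
$$T_{x,I\cup y}=T_{x,I}\big(1-\mathbb P_x[\tau_y<\tau_I]\,\mathbb P_y[\tau_x<\tau_I]\big).$$
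For $k=2$, the two mean times are proportional to the weights $\mathbb Q(y)\mathbb E_y\tau_{\mathcal M_2}$, which sum to one. The assumption in [BEGK2] that one stable point dominates all others makes one of these weights tend to zero.

The target set in [BEGK1] is $\mathcal M(x)=\{y\in\mathcal M:\mathbb Q(y)>\mathbb Q(x)\}$. In general it must be replaced by the nested sets $\mathcal M_{k-1}$, of the kind used in [BEGK2, Section 5]. Take $\Gamma=\mathcal M=\{w,x,y\}$ with non-zero off-diagonal entries
$$P(w,x)=\eta^2,\quad P(x,w)=\eta/2,\quad P(x,y)=\eta^3/2,\quad P(y,x)=\eta^3.$$
This chain is reversible, with $\mathbb Q\propto(1,2\eta,\eta)$, and generic as $\eta\downarrow0$. We have $\mathbb E_x\tau_{\mathcal M(x)}=3/\eta$, but the non-zero eigenvalues are asymptotic to $\eta/2$ and $\eta^3$.

*Sharpness.* On $\{0,\dots,k\}$, move from $i<k$ to $i+1$ or to $0$ with equal probabilities. From $k$, move to $0$ with probability $2^{-k}$ and otherwise stay. For $\mathcal M=\{0,k\}$ and $k\geq 2$ one has $r=2^{-k}$, $\theta\le k$ and $\mathbb E_0\tau_k=2^{k+1}-2$. Thus
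$$\mathbb P_0[\tau_k<k]=0,\qquad \hat{\mathbb P}_0[\tau_k<k]\sim k2^{-k-1}\ge\rho/2.$$
So the order in (2.7) is optimal. Since $\max_z\mathbb E_z\tau\le2$, the reversed chain cannot be omitted from the definition of $\theta$.

The exponent $1/n$, $n=m-1$, in (2.5) is optimal too. Let $\Pi$ be the $m\times m$ matrix with entries $1/m$. Choose a real matrix $N$ with $N\Pi=\Pi N=0$, $N^n=0$ and $D=N^{n-1}(1-\Pi)\ne0$. Take it so small that $K=1-\Pi-N$ has negative off-diagonal entries. The columns of $D$ sum to zero, so $D(y,x)\ne D(x,x)$ for some $x\ne y$.

In the chain $1-\eta K$ on $\mathcal M$, route the jump $x\to y$, of probability $\eta u$ say, through one new state. Then $\rho$ is of order $\eta$. For eigenvalues $\eta\zeta$ of $L$ and $\eta\hat\zeta$ of $\hat L$, the eigenvalue equations on $\mathcal M$ are
$$(K-\zeta)f=\frac{\eta u\zeta}{1-\eta\zeta}f(y)\mathbf 1_x,\qquad (K-\hat\zeta)f=\eta u\hat\zeta f(x)\mathbf 1_x.$$
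These are rank one perturbations of $K-\zeta$, and
$$(K-\zeta)^{-1}=-\Pi/\zeta+\sum_{j<n}N^j(1-\Pi)(1-\zeta)^{-j-1}.$$
As $\eta\downarrow0$, the small non-zero eigenvalues therefore satisfy
$$(1-\zeta)^n=\eta u\,(D(y,x)+o(1)),\qquad (1-\hat\zeta)^n=\eta u\,(D(x,x)+o(1)).$$
Hence $|\zeta-\hat\zeta|$ is of order $\eta^{1/n}$ for every pairing.

## 3. The proofs.

We first show that transition paths are short. Two identities for the Green's function then give the mean times and the low-lying spectral subspace. The estimates on distributions come last.

*Transition paths.* Let $\nu=\sum_{y\in\mathcal M}\mathbb Q(y)\mathbb P_y$, viewed as a measure on excursions $(X_0,\dots,X_\tau)$. Reversal of the excursion maps $\nu$ to $\nu^*$. It preserves the loops from $x$ to $x$. Hence the events $\{X_0=x\ne X_\tau\}$ and $\{X_0\ne x=X_\tau\}$ have the same mass $c_x$, under both $\nu$ and $\nu^*$. By (2.1), $c_x=\mu(x)r_x$.

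**Lemma 3.1:** *For $x\in\mathcal M$, and for the reversed chain as well,*
$$\mathbb E_x[(\tau-1)^2\mid X_\tau\ne x]\le54\theta^2,\qquad \mathbb E_x[\tau-1\mid X_\tau\ne x]\le8\theta.\tag{3.1}$$
*Moreover, $|\mathbb E^*_x\tau_{\mathcal M\setminus x}-\mathbb E_x\tau_{\mathcal M\setminus x}|\le8\theta$.*

**Proof:** By the Markov property, $\mathbb E_z\tau^2\le2\sum_{t\ge0}\mathbb E_z(\tau-t)_+\le2\theta^2$, and likewise for the reversed chain. Cover $\Gamma\setminus\mathcal M$ by its subsets
$$B_1=\{h_x\le\tfrac23\},\qquad B_2=\{h_x>\tfrac23,\ h^*_x\le\tfrac13\},\qquad B_3=\{h_x^*>\tfrac13\}.$$
Let $Z_i$ count the visits of the excursion to $B_i$, so that $\tau-1\le Z_1+Z_2+Z_3$. The strong Markov property at the first visit gives
$$\nu[X_0=x,Z_1>0]\le3c_x,\qquad \nu^*[X_0\ne x,Z_3>0]\le3c_x.$$
Of the $\nu$-mass of $\{Z_2>0\}$, at most one third ends outside $x$. By reversal, at most one third starts at $x$. So at least one third lies in $\{X_0\ne x=X_\tau\}$, and $\nu[Z_2>0]\le3c_x$.

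Apply the strong Markov property at the first visit again, under $\nu^*$ when $i=3$. This gives $\nu[Z_i^2;X_0=x\ne X_\tau]\le6c_x\theta^2$ for each $i$, and (3.1) follows.

Finally, $\mathbb E_x\tau_{\mathcal M\setminus x}=\nu[\tau;X_0=x]/c_x$. Loops contribute equally under $\nu$ and $\nu^*$, and the remaining contribution lies in $[1,1+8\theta]$ in both cases. ♦

*The Green's function.* For $f$ on $\mathcal M$ and $g$ on $\Gamma$, define $Rg=g|_{\mathcal M}$ and
$$Hf=\sum_{x\in\mathcal M}f(x)h_x,\qquad Gg(z)=\mathbb E_z\sum_{t<\sigma_{\mathcal M}}g(X_t),\qquad \Lambda g(x)=\frac{\mathbb E_x\sum_{t<\tau}g(X_t)}{\mathbb E_x\tau}\quad(x\in\mathcal M).$$
Then $RH=1$ and $RG=0$. Outside $\mathcal M$ we have $LHf=0$ and $LGg=g$. Dynkin's formula at the times $\sigma_{\mathcal M}$ and $\tau$ gives
$$GL=1-HR,\qquad \Lambda L=\hat LR.\tag{3.2}$$
The kernel $\Lambda$ is stochastic, and $\mu\Lambda=\mathbb Q$ by Kac's formula. By the Markov property, $\Delta=\Lambda H-1$ is given by
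$$\Delta f(x)=\frac{\mathbb E_x[(\tau-1)(f(X_\tau)-f(x))]}{\mathbb E_x\tau}.\tag{3.3}$$
Its off-diagonal entries are non-negative. Lemma 3.1, for the chain and for its reversal respectively, gives
$$-\Delta(x,x)=\sum_{y\ne x}\Delta(x,y)\le8\rho,\qquad \sum_{y\ne x}\mu(y)\Delta(y,x)\le8\rho\,\mu(x).\tag{3.4}$$

Let $\|\cdot\|_\circ$ be the larger of the operator norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$. By interpolation it dominates every $\|\cdot\|_p$. We have
$$\|\Lambda\|_\circ=1,\quad\|G\|_\circ\le\theta,\quad\|\hat L\|_\circ\le2r,\quad\|\Delta\|_\circ\le16\rho,\quad\|H\|_\circ\le1+8\rho.\tag{3.5}$$
The second bound uses that the adjoint of $G$ is $G^*$. The last uses $\mathbb Q(h_x)=\mu(x)+\sum_y\mu(y)\Delta(y,x)$.

**Proof of (i):** The function $u(z)=\mathbb E_z\sigma_I$ satisfies $Lu=1$ outside $I$. For $x\in\mathcal M\setminus I$, the measure $\Lambda(x,\cdot)$ does not charge $I$. So $\hat LRu=1$ on $\mathcal M\setminus I$ by (3.2), and $Ru=0$ on $I$. These equations characterise $\hat{\mathbb E}_x\tau_I$.

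Next, $\mathbf 1_{S_x}\le2h_x$ and $1-\mathbf 1_{S_x}\le2(1-h_x)$. Hence $\Lambda(y,S_x)\le2\Delta(y,x)$ for $y\ne x$, and $1-\Lambda(x,S_x)\le-2\Delta(x,x)$. Since $\mathbb Q=\mu\Lambda$, (3.4) gives $|\mathbb Q(S_x)-\mu(x)|\le16\rho\mu(x)$. ♦

**Proof of (2.11):** For $w\notin\mathcal M$ we have $G(z,w)\le G(w,w)=G^*(w,w)\le1/b$, and the same bound holds for $G^*(z,w)$. So $\theta\le1+(|\Gamma|-m)/b\le|\Gamma|/b$.

For $z\notin\mathcal M$ put $v(w)=G^*(w,z)/\mathbb Q(z)$, so that $\mathbb E_z\tau=\mathbb Q(v)$. The number of visits to $z$ has $\nu^*$-integral $\mathbb Q(z)$. The excursions visiting $B=\{v\ge s\}$ have $\nu^*$-mass $\operatorname{cap}(B,\mathcal M)$. Stopping at $B$ gives $s\operatorname{cap}(B,\mathcal M)\le1$. Thus $\mathbb Q(v\ge s)\le\min(1,\kappa/s)$, and in particular $v\le\kappa/\min\mathbb Q$. Integrate over $s$, and add one step for starting points in $\mathcal M$. The reversed chain has the same $\kappa$. ♦

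*The spectrum.* We construct the low-lying subspace from a fixed point equation, in the manner of Bloch's wave operator [Bl].

**Lemma 3.2:** *If $\rho\le1/64$, there is a linear map $\Phi:\mathbb R^{\mathcal M}\to\mathbb R^\Gamma$ such that, with $W=\Lambda\Phi$ and $\tilde L=W^{-1}\hat L$,*
$$\Phi=H+G\Phi\tilde L,\qquad L\Phi=\Phi\tilde L,\qquad \|\Phi-H\|_\circ\le6\rho,\qquad\|W-1\|_\circ\le22\rho.\tag{3.6}$$

**Proof:** On the ball $\|\Phi-H\|_\circ\le1/4$, (3.5) gives $\|\Phi\|_\circ\le3/2$ and $\|(\Lambda\Phi)^{-1}\|_\circ\le2$. The map
$$\Phi\mapsto H+G\Phi(\Lambda\Phi)^{-1}\hat L$$
sends this ball into the concentric ball of radius $6\rho$. Its Lipschitz constant is at most $2\rho(2+6)<1$. The fixed point satisfies the first identity and both bounds.

The first identity shows that $g=(L\Phi-\Phi\tilde L)f$ vanishes outside $\mathcal M$, and that $R\Phi=1$. By (3.2), $\Lambda g=(\hat L-W\tilde L)f=0$. For functions supported on $\mathcal M$ we have $\Lambda g(x)=g(x)/\mathbb E_x\tau$. Hence $g=0$. ♦

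**Proof of (ii) and (iv):** The range of $\Phi$ is invariant under $L$. The eigenvalues on it are those of $\tilde L$, and $\|\tilde L\|\le4r$.

The space $\ker R$ is a complement of this range. So if $\lambda$ is an eigenvalue on the quotient, then $Lg=\lambda g+\Phi f$ for some $f$ and some $g\ne0$ with $Rg=0$. Applying $\Lambda$ gives $Wf=-\lambda\Lambda g$, so $\|f\|\le2|\lambda|\|g\|$. Since $g=GLg$, we obtain $\|g\|\le4\theta|\lambda|\|g\|$. As $4r<1/(4\theta)$, this proves the splitting of the spectrum, (2.3), and (iv) with $\phi_x=\Phi\mathbf 1_x$.

For the singular values, note that
$$\|L\Phi f\|_2\le(1+C\rho)\|\hat Lf\|_2,\qquad \|f\|_2=\|W^{-1}\Lambda\Phi f\|_2\le(1+C\rho)\|\Phi f\|_2.$$
The minimax principle gives $s_j\le(1+C\rho)\hat s_j$. Conversely, (3.2) shows that on a subspace of codimension $j$ we have $\|Lg\|_2\ge\|\hat LRg\|_2\ge\hat s_j\|Rg\|_2$. There $g=HRg+GLg$ yields
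$$\hat s_j\|g\|_2\le(\|H\|_2+\theta\hat s_j)\|Lg\|_2\le(1+10\rho)\|Lg\|_2.$$
This proves the first part of (2.4). If $P$ is reversible then so is $\hat P$, and the singular values are the eigenvalues. This gives the first case of (2.5).

The matrix $\tilde L$ is similar to $\hat L(1+E)$, where $E=W^{-1}-1$. Let $J\subsetneq\mathcal M$ have $j$ elements. Then $\det\hat L_{JJ}>0$. The matrix $\hat L_{JJ}^{-1}\hat L_{J\mathcal M}$ consists of an identity block and of minus the exit distributions from $J$, so its norm is $2$. Therefore
$$(\hat L(1+E))_{JJ}=\hat L_{JJ}(1+F),\qquad\|F\|\le2\|E\|\le C\rho.$$
As $F$ is real, $\det(1+F)$ lies between $(1-C\rho)^j$ and $(1+C\rho)^j$. Summing the principal minors proves the second part of (2.4).

For the second case of (2.5) we follow Ostrowski's argument [O]. Let $n=m-1$, and let $p$ and $\hat p$ be the monic polynomials with roots $\lambda_j$ and $\hat\lambda_j$, $1\le j\le n$. Put $\beta=((1+C\rho)^n-1)^{1/n}=O(\rho^{1/n})$. By (2.4),
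$$|p(z)-\hat p(z)|\le\beta^n\prod_{j=1}^n(|z|+|\hat\lambda_j|).$$
So each root of $\hat p+u(p-\hat p)$, $0\le u\le1$, satisfies $|z-\hat\lambda_j|\le\beta(|z|+|\hat\lambda_j|)$ for some $j$. It then lies in the disc $|z-\hat\lambda_j|\le4\beta|\hat\lambda_j|$. By continuity in $u$, each component of the union of these discs contains equally many roots of $p$ and $\hat p$. When $n\beta$ is small, any two points of a component have ratio $1+O(n\beta)$. ♦

*Long times.* In the next two statements the chain may also be stopped on a set $I\subset\mathcal M$. Stopping leaves $H$ and $G$ unchanged. It replaces the rows $x\in I$ of $\Lambda,\hat L,\Delta$ by $\delta_x,0,0$, so the reduced chain is stopped on $I$ as well. Equations (3.2) and (3.3) remain valid, as does (3.1) for $x\notin I$. So do (3.5) and Lemma 3.2 in the supremum norm. Nothing else will be used.

**Proposition 3.3:** *If $\rho\le\rho_0$, then $\sup_t\|P^tH-H\hat P^t\|\le C\rho$.*

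**Proof:** Put $\tilde P=1-\tilde L$ and $V=W-1$. Then $P^t\Phi=\Phi\tilde P^t$, so $\|\tilde P^t\|=\|RP^t\Phi\|\le2$. Since $\|\Phi-H\|\le6\rho$, it suffices to prove
$$\|\tilde P^t-\hat P^t\|\le C\rho.\tag{3.7}$$

We need two preliminary bounds. For real $f$ let $\gamma(f)(x)=\sum_y\hat P(x,y)(f(y)-f(x))^2$. We have $V=\Delta+\Lambda G\Phi\tilde L$. The Cauchy–Schwarz inequality in (3.3), together with Lemma 3.1, gives the pointwise estimate
$$|Vf|\le C\theta\big(\sqrt{r\gamma(f)}+\|\tilde Lf\|\big).\tag{3.8}$$

Next, $\hat P=1-r+rU$ with $U$ stochastic. Hence $\hat P^t=\sum_k\beta_t(k)U^k$, where $\beta_t$ is the binomial law with parameters $t$ and $r$. One has
$$\beta_t(k)-\beta_{t+1}(k)=\beta_{t+1}(k)\,\frac{(t+1)r-k}{(t+1)(1-r)}.$$
Since $r\le\rho\le1/2$, the formula for the binomial variance gives
$$\|\hat L\hat P^t\|\le\sqrt{2r/(t+1)}.\tag{3.9}$$

We now prove by induction on $n$ the analogous bound
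$$\|\tilde L\tilde P^s\|\le16\sqrt{r/(s+1)},\qquad0\le s\le n,\tag{3.10}$$
and obtain (3.7) along the way. This is in the spirit of inductive proofs of Berry–Esseen bounds [Bo]. For $n=0$, (3.10) follows from $\|\tilde L\|\le4r$. Assume it for some $n$. No constant below depends on $n$.

*Step 1: a square function estimate.* Write $f_s=\tilde P^sf$, and for a sequence of functions $F_s$ put
$$\Sigma_{a,b}[F_s]=\sum_{s=a}^{b-1}\hat P^{\,b-1-s}F_s.$$
Call $[a,b)$ a block if $0\le a<b\le\min(2a+1,n+1)$. Let $q<\infty$ be the supremum of $\|\Sigma_{a,b}[\gamma(f_s)]\|$ over all blocks and all real $f$ with $\|f\|\le1$.

On a block, (3.8), (3.10) and the Cauchy–Schwarz inequality give
$$\|\Sigma_{a,b}[\,|Vf_s|\,]\|\le C\theta\sqrt{r(a+1)}\,(1+\sqrt q)\|f\|.$$
Cut $[0,b)$ into blocks at the points $2^j-1$. Since $\hat P$ is a contraction, summing a geometric series gives
$$\|\Sigma_{0,b}[\,|Vf_s|\,]\|\le C\theta\sqrt{rb}\,(1+\sqrt q)\|f\|,\qquad b\le n+1.\tag{3.11}$$

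To bound $q$, use $\gamma(f)=\hat P(f^2)-f^2+2f\hat Lf$ and $\hat L-\tilde L=V\tilde L$. These give
$$\gamma(f_s)=\big[\hat P(f_s^2)-f_{s+1}^2\big]+2f_s\,V\tilde Lf_s+(\tilde Lf_s)^2.$$
Apply $\Sigma_{a,b}$ for a block, with $\|f\|\le1$. The first term telescopes to $\hat P^{b-a}(f_a^2)-f_b^2\le4$. The third contributes at most $256r$, by (3.10). In the second we have $\tilde Lf_s=\tilde P^{s-a}g$, where $g=\tilde Lf_a$ satisfies $\|g\|\le16\sqrt{r/(a+1)}$. By (3.11), applied to $g$ on $[0,b-a)$, this term contributes at most $C\rho(1+\sqrt q)$. Thus
$$q\le4+256r+C\rho(1+\sqrt q),$$
and so $q\le C$. Consequently the operators $N_b=\sum_{s<b}\hat P^{\,b-1-s}V\tilde P^s$ satisfy
$$\|N_b\|\le C\theta\sqrt{rb},\qquad b\le n+1.\tag{3.12}$$

*Step 2: two telescoping sums.* From $W\tilde L=\hat L$ we get $\tilde P-\hat P=V\tilde L$ and $W\tilde P-\hat PW=\hat LV$. Telescoping these identities gives, respectively,
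$$\tilde P^b-\hat P^b=N_b\tilde L,\qquad \tilde P^a-\hat P^a=\hat LN_a+\hat P^aV-V\tilde P^a.$$
Let $t\le n+1$, $a=\lfloor t/2\rfloor$ and $b=t-a$. We use one formula on each half of the time interval:
$$\begin{aligned}\tilde P^t-\hat P^t&=(\tilde P^b-\hat P^b)\tilde P^a+\hat P^b(\tilde P^a-\hat P^a)\\&=N_b\,\tilde L\tilde P^a+\hat L\hat P^b\,N_a+\hat P^b(\hat P^aV-V\tilde P^a).\end{aligned}$$
Here $a\le n$ and $a\le b\le a+1$. By (3.6), (3.9), (3.10) and (3.12), each term has norm at most $C\rho$. So (3.7) holds for $t\le n+1$.

*Step 3: closing the induction.* For $t=n+1$, with $a,b$ as above,
$$\tilde L\tilde P^t=\tilde L\tilde P^a(\tilde P^b-\hat P^b)+\tilde P^aW^{-1}\hat L\hat P^b.$$
Both $a+1$ and $b+1$ are at least $(t+1)/2$. The norm is therefore at most $(C\rho+8)\sqrt{r/(t+1)}$. If $\rho_0$ is so small that $C\rho_0\le8$, this is (3.10) for $n+1$. ♦

Let $Y_t^+$ be the first point of $\mathcal M$ visited at or after time $t$. If $\sigma_{\mathcal M}\le t$, let $Y_t^-$ be the last one visited at or before time $t$.

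**Lemma 3.4:** *For all $z$ and $t$, $\ \mathbb P_z[\sigma_{\mathcal M}\le t,\ Y^-_t\ne Y^+_t]\le C\rho$.*

**Proof:** Put $w_s=\sum_{y\in\mathcal M}\mathbb P_z[X_s=y]\,\mathbb E_y\tau$. Decompose according to the last visit to $\mathcal M$. By (2.1), (3.1) and Chebyshev's inequality, the probability equals
$$\sum_{s<t}\sum_{y\in\mathcal M}\mathbb P_z[X_s=y]\,\mathbb P_y[\tau>t-s,X_\tau\ne y]\le r\sum_{s<t}w_s\min\Big(1,\frac{54\theta^2}{(t-s)^2}\Big).$$
The sum of $w_s$ over $\ell$ consecutive times is the expected total length of the excursions that start at these times. It is thus at most $\ell+\theta$. Grouping the times into intervals of length $\lceil\theta\rceil$ gives the bound $3r\theta(1+54\sum_{k\ge1}k^{-2})$. ♦

**Proof of (iii):** We have $P^tHf(x)=\mathbb E_xf(Y_t^+)$. By Proposition 3.3 and Lemma 3.4, the laws of $Y_t^+$ and $Y_t^-$ are within $C\rho$ of $\hat P^t(x,\cdot)$ in total variation.

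If $X_t\notin S_{Y_t^-}$, then $Y^+_t\ne Y_t^-$ with conditional probability at least $1/2$, given the path up to time $t$. Hence $\mathbb P_x[X_t\notin S_{Y_t^-}]\le C\rho$, which proves (2.6). For the chain stopped on $I$, the event in (2.7) is $\{Y_t^-\in J\}$. This proves (2.7). ♦

**Proof of Corollary 2.4:** Here $r=r_x$ and $\rho\le\epsilon$. The formula for $\mathbb E_x\tau_I$ follows from (2.1) and (2.2).

Let $\Pi$ be the matrix whose row $x$ is that of $\hat L/r$ and whose other rows vanish. It is a rank one projection with $\Pi\mathbf 1_x=\mathbf 1_x$ and $\|\Pi\|=2$. By (2.9) and (2.3), $\|\tilde L/r-\Pi\|\le C\epsilon$. Also
$$\|(\zeta-\Pi)^{-1}\|\le5/\operatorname{dist}(\zeta,\{0,1\}).$$
By the Neumann series, the spectrum of $\tilde L/r$ lies within $C\epsilon$ of $\{0,1\}$, and its spectral projection for the disc $|\zeta-1|<1/2$ is $\Pi+O(\epsilon)$. So this disc contains exactly one eigenvalue, which is necessarily real. It has an eigenvector $\mathbf 1_x+O(\epsilon)$, whose image under $\Phi$ is $\psi$.

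For (2.10), stop the chain on $I$ and put $\ell=\lceil1/r\rceil$. Proposition 3.3 gives
$$\mathbb P_z[Y^+_\ell=x]=(1-r)^\ell h_x(z)+O(\rho).$$
The event $\{\sigma_I>\ell\}$ contains $\{Y_\ell^+=x\}$. Their difference has probability $O(\rho)$, by Lemma 3.4 and $\mathbb P_z[\sigma_{\mathcal M}>\ell]\le\rho$. Hence the numbers
$$\alpha_-=\mathbb P_x[Y_\ell^+=x],\qquad\alpha_+=\max_z\mathbb P_z[\sigma_I>\ell]$$
are both of the form $e^{-r\ell(1+O(\rho))}$. By the strong Markov property, for $j\geq 0$ and $0\le s<\ell$,
$$\alpha_-^j\,\mathbb P_x[\tau_I>s]\le\mathbb P_x[\tau_I>j\ell+s]\le\alpha_+^j\,\mathbb P_x[\tau_I>s].$$
By (2.7), $\mathbb P_x[\tau_I>s]=e^{-rs}(1+O(\rho))$ for these $s$. This proves (2.10).

For the last assertion, let $\theta_k$ be the value of $\theta$ for $\mathcal M_k$, and let $t_k=\mathbb E_{x_k}\tau_{\mathcal M_{k-1}}$. Shrinking a target set increases its hitting time, so the hypothesis gives $t_k\le\epsilon t_{k-1}$. The strong Markov property and Lemma 3.1, applied to $\mathcal M_k$, give
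$$\theta_{k-1}\le\theta_k+(t_k+8\theta_k).$$
If $\theta_k\le2\epsilon t_k$ and $\epsilon\le1/18$, it follows that $\theta_{k-1}\le2t_k\le2\epsilon t_{k-1}$. By induction, every pair $(\mathcal M_k,x_k)$ satisfies (2.9) with $2\epsilon$ in place of $\epsilon$. ♦
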